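# The sharp constant in Ahlfors' second fundamental theorem for surfaces of every topological type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in Ahlfors' second fundamental theorem for every finite set of $q\ge3$ points of the sphere and for bordered surfaces of any genus and connectivity. It is an explicit maximum over cycles through the given points. Sharp results were previously known only for discs. We evaluate the constant in closed form for all sets on a great circle and for several polyhedra, minimize it for $q=4,5,6,12$, and find its order of growth in $q$.

## 1. Introduction

Let $S=\widehat{\mathbb C}$ carry the metric $2|dz|/(1+|z|^2)$, of area $4\pi$. Fix a set $E\subset S$ of $q\ge3$ points. Put $p=q-2$, and let $\delta$ be the least distance between two points of $E$.

A *surface* is a Lipschitz map $f:\Sigma\to S$ with $f^{-1}(E)$ finite, where $\Sigma$ is a compact connected oriented surface with nonempty boundary. Write $A=\int_\Sigma f^*dA$ and $\chi=\chi(\Sigma)$. Let $L$ be the length of $f|_{\partial\Sigma}$, and $\bar n$ the number of interior points of $f^{-1}(E)$, ignoring multiplicity.

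The main examples are *covering surfaces*: nonconstant meromorphic functions up to a change of variable. As usual, we take their boundaries to be piecewise smooth, which does not affect the best constants [Z2, §1]. For these, Ahlfors' theory [A] gives a constant $h=h(E)$ such that
$$pA\le 4\pi(\bar n-\chi)^+ +hL. \tag{1}$$
See [dT, Dv] for modern treatments.

### Previous results

The known sharp results concern discs. Let $H_0(E)$ be the least $h$ such that $pA\le4\pi\bar n+hL$ for all covering discs.

* Dufresnoy [Df] proved $H_0(E)\le6\pi(q-2)/\delta$.
* Zhang [Z1] proved that discs omitting $0,1,\infty$ satisfy $A<h_0L$, with the sharp constant $h_0=4.03415\ldots$.
* Zhang [Z2], building on [SZ, CLZ, LCZ], treated general $E$. He showed that $H_0(E)$ is the maximum of $(pA-4\pi\bar n+4\pi)/L$ over a class of covering discs with at most $2q-2$ sheets, bounded by at most $q$ circular arcs of equal curvature. A simplest extremal disc with two sides is a lens on a closest pair of $E$. He proved that this case occurs for three points on a great circle.
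* The constant $H_0(E)$ is never attained (see [ZS]). Its continuity, estimates for it, and its minimum for fixed $q$ are discussed in [LSZ].

### New results

An *edge* is an oriented circular arc joining two distinct points of $E$ and containing no other point of $E$. A *cycle* is a closed chain of two or more edges with distinct initial points.

Let $k(\gamma)$ be the geodesic curvature of an edge $\gamma$, positive for left turns. For $e\in E$, send $e$ to $\infty$ by a Möbius map, and let $\tau_e(\gamma)$ be the total signed turning angle of the resulting plane arc. Define
$$Q(\gamma)=2\pi+\sum_{e\in E}\tau_e(\gamma)-p\,k(\gamma)L(\gamma),
\qquad
H(E)=\sup_{\text{cycles }\gamma_1\cdots\gamma_n}\frac{\sum_i Q(\gamma_i)}{\sum_i L(\gamma_i)} .$$

**Theorem 1.**

(a) *Every surface satisfies*
$$(q-2)A\le4\pi(\bar n-\chi)^+ +H(E)\,L. \tag{2}$$

(b) *For every genus and every positive number of boundary components, equality holds for some covering surfaces with $\bar n\ge1$ and arbitrarily large $L$. Thus $H(E)$ is the best constant in (1) for each topological type, and $H(E)=H_0(E)$.*

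(c) *For $t>0$, let $G_t$ be the directed graph on $E$ formed by the edges that are left-turning minor arcs of radius $\arctan(t/p)$, with weights $Q-tL$. Then $H(E)$ is the largest $t$ for which $G_t$ has a cycle of nonnegative weight.*

The graph $G_t$ has at most one edge for each ordered pair of points, and its weights are elementary functions. No covering surfaces enter the formula.

Let $\Lambda(q,\delta)$ be the unique number $t\ge p\tan(\delta/2)$ with
$$\int_0^\delta\sqrt{t^2-p^2\tan^2(s/2)}\,ds=2\pi .$$
Its existence is checked in §6. Call $E$ a *mirror set* if any two of its points lie on a great circle whose reflection preserves $E$. Examples are:

* every finite subset of a great circle, such as $\mathbb R\cup\{\infty\}$;
* the two poles together with a regular polygon on the equator (a bipyramid);
* the vertices of the regular tetrahedron, octahedron, cube and icosahedron.

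**Theorem 2.**

(a) *We have $H(E)\ge\Lambda(q,\delta)$, with equality for every mirror set.*

(b) *For $q=3,4,5,6,12$, the minimum of $H$ over all $q$-point sets is $\Lambda(q,\delta_q)$, as in the table. For $q\ne5$ the minimizer is unique up to isometry.*

| $q$ | minimizer | $\delta_q$ | approximate minimum |
|---|---|---|---|
| 3 | cube roots of unity | $2\pi/3$ | 3.110 |
| 4 | tetrahedron | $\arccos(-1/3)$ | 3.585 |
| 5 | triangular bipyramid | $\pi/2$ | 4.309 |
| 6 | octahedron | $\pi/2$ | 4.554 |
| 12 | icosahedron | $\arctan2$ | 6.709 |

(c) *Let $E$ be a mirror set whose graph of pairs at distance $\delta$ has at most two components. Then the best constant in $A\le hL$ for covering discs omitting $E$ is $\Lambda(q,\delta)/(q-2)$.*

For $E=\{0,1,\infty\}$, part (c) gives the constant of [Z1]. It also applies to the $q$-th roots of unity and to the four polyhedra above. For example, the sharp constant for discs omitting $0,\infty,\pm1,\pm i$ is about $1.1385$.

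**Theorem 3.** *There is an absolute constant $C$ such that*
$$\sqrt q\le H(E)\le C\sqrt q/\delta .$$
*For every $q$, each bound is attained up to an absolute factor by some $q$-point set.*

Theorem 1 extends [Z1, Z2] from discs to all topological types, and to maps that need not preserve orientation. It also replaces the maximum over covering discs by an explicit formula. Theorem 3 improves Dufresnoy's bound by a factor of order $\sqrt q$.

The shape of the optimal boundary, the lower bound in Theorem 2(a), and the case $q=3$ of Theorem 2 are essentially contained in [Z1, Z2]. To my knowledge the remaining statements are new, although I have not been able to compare Theorems 2(b) and 3 with the full text of [LSZ]. The proofs do not use the results of those papers. We do not determine the omitted-value constant for general $E$.

The main idea is to bound $pA-4\pi(\bar n-\chi)^+$ by a subadditive functional of the boundary curve. The variational problem then concerns curves, and branch points play no role. The functional is a variant of the orientation cocycle of the circle. The use of finite covers in §5 is borrowed from the theory of stable commutator length [C]. Sewing in slit spheres follows Zhang's examples.

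## 2. An identity for polygons

Put $X=S\setminus E$. In positively oriented geodesic polar coordinates $(s,\vartheta)$ about a point $x\in S$, let
$$\sigma_x=(1-\cos s)\,d\vartheta,\qquad \omega_x=-(1+\cos s)\,d\vartheta .$$
Both are primitives of $dA$. The form $\sigma_x$ is smooth near $x$ and has norm $\tan(s/2)$. The form $\omega_x$ is smooth on $S\setminus\{x\}$.

An *excursion* is a rectifiable path $\gamma:[0,1]\to S$ with $\gamma^{-1}(E)=\{0,1\}$. It is *regular* if it is a smooth immersion of the closed interval. The formula for geodesic curvature under a conformal change of metric gives $d\tau_e=\omega_e+k\,dL$. Hence
$$Q(\gamma)=2\pi+\sum_{e\in E}\int_\gamma\omega_e+2\int_\gamma k\,dL \tag{3}$$
for edges. We use (3) to define $Q$ on all regular excursions. If $\bar\gamma$ is the reversed path, then
$$Q(\gamma)+Q(\bar\gamma)=4\pi. \tag{4}$$
Applied to a geodesic joining a closest pair, this gives $H(E)\ge2\pi/\delta$.

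A *polygon* is a covering surface that is a local diffeomorphism outside $f^{-1}(E)$, and whose boundary components are finite chains of regular excursions, called its sides. Let $Q(\partial\Sigma)$ be the sum of $Q$ over the sides.

**Lemma 1.** *Every polygon satisfies $Q(\partial\Sigma)=pA-4\pi(\bar n-\chi)$.*

*Proof.* Let $B$ be the number of sides and $\Theta$ the sum of the interior angles at the boundary vertices. Let $n$ count the interior preimages of $E$ with multiplicity. Remove small discs and sectors around the preimages of $e$, apply Stokes' theorem to $\omega_e$, and sum over $e$. This gives
$$\sum_e\int_{\partial\Sigma}\omega_e=qA-4\pi n-2\Theta .$$
The Gauss–Bonnet formula for the pulled-back metric gives
$$\int_{\partial\Sigma}k\,dL=2\pi(\chi+n-\bar n)-A-\pi B+\Theta .$$
Substitute both into (3). ∎

## 3. A subadditive functional on curves

Let $U_e$ be the open disc of radius $\delta/3$ about $e\in E$, and let $\widetilde X$ be the universal cover of $X$. A *cusp* over $e$ is a component of the preimage of $U_e\setminus\{e\}$. It is a strip $\{0<s<\delta/3,\ \vartheta\in\mathbb R\}$.

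Fix a smooth primitive $\theta$ of $dA$ on $\widetilde X$ that equals $\sigma_e$ on every cusp over $e$. To obtain it, start with any primitive. On slightly larger strips, which are disjoint and simply connected, its difference from $\sigma_e$ is exact and can be removed using a cutoff.

Adding the lines $s=0$ makes $\widetilde X$ a simply connected surface with one boundary line for each cusp. Lifts of regular excursions become compact arcs. Call such a lift *simple* if it is injective and joins different cusps. We use two elementary facts.

* Given two simple lifts from $\xi$ to $\eta$, there is a third that is disjoint from both and lies to their left. Take a side of a filled regular neighbourhood of their union together with the boundary intervals between their ends.
* Any three distinct cusps are the vertices of a Jordan triangle with simple sides. Take a thin neighbourhood of a tripod.

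For a simple lift $\tilde\gamma$ from $\xi$ to $\eta$, put
$$\Phi(\xi,\eta)=Q(\gamma)-p\int_{\tilde\gamma}\theta .$$
Put also $\Phi(\xi,\xi)=0$.

**Lemma 2.** *The function $\Phi$ is well defined and satisfies*
$$\Phi(\xi,\eta)+\Phi(\eta,\xi)=4\pi\quad(\xi\ne\eta),\qquad
\Phi(\xi,\zeta)\le\Phi(\xi,\eta)+\Phi(\eta,\zeta).$$

*Proof.* A Jordan polygon in $\widetilde X$ has $\bar n=0$ and $\chi=1$. By Lemma 1 and Stokes' theorem, the numbers $Q-p\int\theta$ for its positively oriented sides add up to $4\pi$.

Apply this to the two bigons supplied by the first fact. It follows that $\Phi(\xi,\eta)$ does not depend on the simple lift. The stated identity follows from (4).

For three distinct cusps, the second fact shows that $\Phi(\xi,\eta)+\Phi(\eta,\zeta)+\Phi(\zeta,\xi)$ equals $4\pi$ or $12\pi-4\pi$, according to orientation. Hence
$$\Phi(\xi,\eta)+\Phi(\eta,\zeta)-\Phi(\xi,\zeta)\in\{0,4\pi\}.$$
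If two of the cusps coincide, the inequality is immediate. ∎

Now let $\gamma$ be a rectifiable path with both ends in $\bigcup U_e$ and with interior in $X$. A lift $\tilde\gamma$ runs from a cusp $\xi$ to a cusp $\eta$. Define
$$\widehat Q(\gamma)=\Phi(\xi,\eta)+p\int_{\tilde\gamma}\theta. \tag{5}$$
This is independent of the lift. Indeed, for a deck transformation $\phi$ we have $\phi^*\theta-\theta=du$ with $u$ constant on each cusp, and the resulting changes in the two terms cancel.

Call $\gamma$ *essential* if $\xi\ne\eta$. The definition and Lemma 2 give four properties.

1. $\widehat Q=Q$ on excursions with a simple lift, in particular on edges.
2. $\widehat Q$ is subadditive when a path is divided at a point of $\bigcup U_e$.
3. $\widehat Q(\gamma)+\widehat Q(\bar\gamma)$ equals $4\pi$ if $\gamma$ is essential, and $0$ otherwise.
4. If $\gamma$ stays within distance $2\varepsilon<\delta/3$ of $E$, then $|\widehat Q(\gamma)|\le pL(\gamma)\tan\varepsilon$.

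For a closed rectifiable curve $\Gamma$ meeting $E$, let $\widehat Q(\Gamma)$ be the sum of $\widehat Q$ over its excursions. Only finitely many excursions leave a given neighbourhood of $E$, so the sum converges absolutely by property 4.

**Lemma 3.** *Let $\Gamma_j:[0,1]\to S$ be $\ell$-Lipschitz loops based at $a\in E$ that converge uniformly to $\Gamma$. Then $\limsup\widehat Q(\Gamma_j)\le\widehat Q(\Gamma)$.*

*Proof.* Fix $0<\varepsilon<\delta/6$. Consider the finitely many excursions of $\Gamma$ that leave the open $\varepsilon$-neighbourhood of $E$. In the open parameter interval of each, choose a compact interval $J_i$ so large that $\Gamma$ lies in this neighbourhood outside the interiors of the $J_i$.

The path $\Gamma|_{J_i}$ joins the same cusps as the whole excursion. Therefore
$$\sum_i\widehat Q(\Gamma|_{J_i})\le\widehat Q(\Gamma)+p\ell\tan\varepsilon .$$
For large $j$, the path $\Gamma_j|_{J_i}$ avoids $E$ and has a nearby lift joining the same cusps. The integrals of $\theta$ converge, because the lifts converge uniformly with bounded length. Thus $\widehat Q(\Gamma_j|_{J_i})\to\widehat Q(\Gamma|_{J_i})$.

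Outside the $J_i$, the curve $\Gamma_j$ stays within $2\varepsilon$ of $E$. Properties 2 and 4 give
$$\widehat Q(\Gamma_j)\le\sum_i\widehat Q(\Gamma_j|_{J_i})+p\ell\tan\varepsilon .$$
Let $j\to\infty$ and then $\varepsilon\to0$. ∎

## 4. The extremal problem for curves

Write $H=H(E)$. A closed chain of edges splits into cycles, so it satisfies $\sum Q\le H\sum L$. Call a cycle *optimal* if its ratio equals $H$.

Suppose a circular arc has endpoints at distance $d<\pi$ and makes the angle $\alpha\in(-\pi,\pi]$ with its chord, measured to the right. Spherical trigonometry gives
$$k=\sin\alpha\,\cot(d/2). \tag{6}$$
An arc with antipodal endpoints has $k=0$.

**Lemma 4.** *The number $H$ is finite, and an optimal cycle exists. Every edge of an optimal cycle is a left-turning minor arc of radius $\arctan(H/p)$.*

*Proof.* Fix distinct points $a_1,\dots,a_n\in E$. Consider the closed chains of circular arcs joining them in this order, allowing the arcs to pass through other points of $E$. These chains form a compact torus, parametrized by the initial directions of the arcs.

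On this torus $L$ is positive and continuous, and $\widehat Q$ is upper semicontinuous by Lemma 3. So $\widehat Q/L$ attains a maximum over the finitely many tori. Splitting a maximizing chain into cycles gives an optimal cycle.

Each of its edges locally maximizes $Q-HL$ among circular arcs with the same endpoints. When the arc moves to the right and sweeps out area $dA$, we have $dQ=p\,dA$ by (5), and $dL=k\,dA$. Thus
$$d(Q-HL)=(p-Hk)\,dA .$$
At a local maximum, $k=p/H>0$ and $p-Hk$ changes sign from positive to negative. By (6), this forces $0<\alpha<\pi/2$. Finally, a circle of radius $r$ has curvature $\cot r$. ∎

For $t>H$, every cycle has negative weight. Hence Lemma 4 proves **Theorem 1(c)**.

**Lemma 5.** *If an excursion $\gamma$ traverses a full circle once, then $\widehat Q(\gamma)\le HL(\gamma)$.*

*Proof.* Let $a$ be the only point of $E$ on the circle.

Suppose first that one of the two open discs bounded by $\gamma$, say $\Omega$, contains no point of $E$. Then $\overline\Omega\setminus\{a\}$ lifts to $\widetilde X$. So $\gamma$ is inessential and $\widehat Q(\gamma)=\pm pA(\Omega)$.

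Enlarge $\Omega$ through discs tangent at $a$ until the boundary first meets another point of $E$. Call the result $\Omega'$. Its boundary is a cycle, so Lemma 1 gives $pA(\Omega')+4\pi\le HL(\partial\Omega')$. The ratio $A/L=\tan(r/2)$ increases with the radius $r$. Therefore $pA(\Omega)\le HL(\gamma)$.

Suppose next that $\gamma$ separates two points $b,c\in E$. In a coordinate in which both are finite, $\arg\frac{z-b}{z-c}$ changes by $\pm2\pi$ along $\gamma$. Thus $\gamma$ is essential and its lifts are simple. If $\Omega$ is the open disc on its left, Lemma 1 gives
$$\widehat Q(\gamma)=pA(\Omega)-4\pi\bigl(\#(\Omega\cap E)-1\bigr).$$
Rotate $\Omega$ about $a$ until its boundary first meets another point of $E$. This must happen, because a half-turn moves the smaller of the two discs off itself. Area and length are unchanged, and $\#(\Omega\cap E)$ does not increase. The new boundary is a cycle, so Lemma 1 gives the claim. ∎

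**Proposition 6.** *Every closed rectifiable curve $\Gamma_0$ meeting $E$ satisfies $\widehat Q(\Gamma_0)\le HL(\Gamma_0)$.*

*Proof.* Let $a\in E\cap\Gamma_0$ and $\ell=L(\Gamma_0)$. By Arzelà–Ascoli and Lemma 3, some $\Gamma$ maximizes $\widehat Q$ among loops at $a$ of length at most $\ell$.

Let $\gamma$ be an excursion of $\Gamma$, parametrized by arc length on the unit sphere in $\mathbb R^3$. Vary it to $(\gamma+v)/|\gamma+v|$, where $v$ is small, smooth and compactly supported in the open parameter interval. The cusps do not change. Since $|\gamma'|=1$ almost everywhere, both $L$ and $\widehat Q$ have first variations. They are, respectively,
$$\int\bigl(\langle\gamma',v'\rangle-\langle\gamma,v\rangle\bigr)
\qquad\text{and}\qquad
\pm p\int\langle\gamma\times\gamma',v\rangle .$$
These functionals of $v$ are linearly dependent. Otherwise we could decrease $L$ and increase $\widehat Q$ at the same time. The second functional is nonzero, so
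$$\gamma''+\gamma=\kappa\,\gamma\times\gamma'$$
in the sense of distributions, for some constant $\kappa$. Hence $\gamma$ is smooth and has constant geodesic curvature.

Each excursion of $\Gamma$ is therefore an edge or a full circle traversed once. There are finitely many edges, since each has length at least $\delta$. If there are any, they form a closed chain, because the other excursions are loops. Using Lemma 5 for the circles, we obtain
$$\widehat Q(\Gamma_0)\le\widehat Q(\Gamma)\le HL(\Gamma)\le H\ell .\qquad∎$$

## 5. Proof of Theorem 1(a) and (b)

### The inequality

Put $\rho=\bar n-\chi\ge-1$ and $V=f^{-1}(E)$. Let $m$ be the number of boundary components.

**Step 1: $V$ meets every boundary component.** Cut $\Sigma$ along $\rho+1$ smooth arcs, with endpoints in $V$ and with disjoint interiors in $\operatorname{int}\Sigma\setminus V$, to obtain a disc $P$ with no interior point over $E$. This takes two arcs for each handle, $m-1$ arcs to connect the boundary components, and one arc for each interior point of $V$.

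The points over $E$ divide $\partial P$ into excursions. Off these points $f$ lifts to $\widetilde X$. Let $\xi_1,\dots,\xi_N,\xi_{N+1}=\xi_1$ be the successive cusps along the boundary. Near each vertex $\theta$ comes from a smooth form on $S$, so Stokes' theorem gives $A=\int_{\partial P}\theta$.

Let $\nu\le\rho+1$ be the number of essential cuts. Each cut occurs in $\partial P$ once in each direction. By (5) and property 3,
$$pA=\widehat Q(\partial\Sigma)+4\pi\nu-\sum_i\Phi(\xi_i,\xi_{i+1}).$$
The last sum is zero if all the $\xi_i$ coincide. Otherwise it is at least $4\pi$ by Lemma 2, and this is the case whenever $\nu\ge1$. Proposition 6 now gives
$$pA\le\widehat Q(\partial\Sigma)+4\pi(\nu-1)^+\le HL+4\pi\rho^+ .$$

**Step 2: an additive error.** Suppose the image of a boundary component misses $E$. Join one of its points to $E$ by a shortest geodesic. Attach a collar, mapped by the homotopy that gradually inserts this geodesic and its reverse into the boundary curve.

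The collar has area zero. It adds one point over $E$, which lies on the new boundary, and it increases $L$ by at most $2\pi$. By Step 1, every surface therefore satisfies
$$pA\le4\pi\rho^+ +HL+2\pi Hm. \tag{7}$$

**Step 3: removing the error.** If $\rho=-1$, then $\Sigma$ is a disc and $\bar n=0$. Apply (7) to $f(z^N)$, divide by $N$, and let $N\to\infty$.

If $\rho\ge0$, let $\Sigma^*$ be $\Sigma$ with the interior points of $V$ removed. Then $\chi(\Sigma^*)=-\rho\le0$, so each boundary loop is nontrivial in the free group $\pi_1(\Sigma^*)$. Free groups are torsion-free and residually finite. Hence, for any $N$, there is a finite quotient in which all the boundary loops have order at least $N$.

Take the corresponding regular cover, of degree $M$ say, and fill in the punctures. This multiplies $A$, $L$ and $\rho$ by $M$. The new surface has at most $Mm/N$ boundary components. Applying (7) and dividing by $M$ gives
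$$pA\le4\pi\rho+HL+2\pi Hm/N .$$
Letting $N\to\infty$ proves (2). ∎

### Equality

Let $\gamma_1\cdots\gamma_n$ be an optimal cycle, with $\gamma_i$ running from $a_i$ to $a_{i+1}$ and $a_{n+1}=a_1$. We first show that it bounds a polygon that is a disc.

Choose a star $T\subset S$ with vertex set $E$ and centre $a_1$, whose spokes are smooth arcs meeting only at $a_1$. The lifts of the slit sphere $S\setminus T$ tile $\widetilde X$, and the dual graph of the tiling is a tree.

A lift of $\gamma_i$, viewed as a compact arc as in §3, meets finitely many closed tiles. Their union is a Jordan polygon that the lift divides in two. Let $P_i$ be the part on the left. Its boundary is $\gamma_i$ followed by a walk in $T$ from $a_{i+1}$ to $a_i$.

Whenever this walk traverses a spoke and immediately returns along it, sew those two adjacent sides together. The result is again a polygon and a disc, with one new interior point over $E$. Eventually the walk becomes the direct path from $a_{i+1}$ through $a_1$ to $a_i$.

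Now sew $P_i$ to $P_{i+1}$ along the spoke ending at $a_{i+1}$, for $1\le i<n$. This gives a disc $P$ with boundary $\gamma_1\cdots\gamma_n$.

Next sew to the side $\gamma_1$ a copy of $S$ slit along $\gamma_1$. The result is a disc with the same boundary cycle and with $q-2$ more interior points over $E$. Repeating this provides as many such points as we wish.

Every compact connected oriented bordered surface $\Sigma$ is a branched cover of the disc. The degree can be made arbitrarily large by composing with $z^N$. By a homeomorphism of the disc, place all the branch values at interior points over $E$.

This makes $\Sigma$ a polygon with $\bar n\ge1$ whose boundary covers the optimal cycle. By Lemma 1,
$$pA-4\pi(\bar n-\chi)=Q(\partial\Sigma)=HL,$$
which is equality in (2). For discs it reads $pA-4\pi\bar n=HL-4\pi$, with $L$ arbitrarily large. Together with (2), this gives $H_0(E)=H$. ∎

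## 6. Proof of Theorem 2

For $d<\pi$ and $t\ge p\tan(d/2)$, put
$$F(t,d)=\int_0^d\sqrt{t^2-p^2\tan^2(s/2)}\,ds .$$
This function is strictly increasing in each variable. Consider the convex lens whose vertices are at distance $d$ and whose sides are minor arcs, or semicircles, of radius $\arctan(t/p)$. We claim that
$$tL-pA=2F(t,d). \tag{8}$$

Use polar coordinates about one vertex. By (6), at distance $s$ a side meets the radial direction at an angle $\alpha$ with $t\sin\alpha=p\tan(s/2)$. Along the side we have $ds=\cos\alpha\,dL$, and the radius sweeps out area $dA=\tan(s/2)\sin\alpha\,dL$. Hence
$$t\,dL-p\,dA=t\cos^2\alpha\,dL=t\cos\alpha\,ds .$$
Integrating over both sides proves (8).

For $d=\delta$ and $t=p\tan(\delta/2)$, the lens is a disc, and (8) gives $F=\pi p(\sec(\delta/2)-1)$. The open discs of radius $\delta/2$ about the points of $E$ are disjoint, so
$$q\,(1-\cos(\delta/2))\le2. \tag{9}$$
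Thus $F\le2\pi$ at this value of $t$. It follows that $\Lambda(q,\delta)$ exists, is unique, and is strictly decreasing in $\delta$.

**(a)** Take the lens with $t=\Lambda=\Lambda(q,\delta)$ on a closest pair. It lies in the closed disc having that pair as a diameter, so it contains no other point of $E$. By (8), its area $A_*$ and perimeter $L_*$ satisfy
$$pA_*+4\pi=\Lambda L_*. \tag{10}$$
Lemma 1 gives $H\ge\Lambda$.

Now let $E$ be a mirror set. Some edge $\gamma$ of an optimal cycle has $Q(\gamma)\ge HL(\gamma)$. Reflect it in a mirror of $E$ through its endpoints, and then reverse it. Each operation changes the sign of the integral terms in (3), taken together. So the resulting edge $\gamma^*$ has the same $Q$ and $L$ as $\gamma$, and the cycle $\gamma\gamma^*$ is optimal.

By Lemma 4, this cycle bounds a lens with $t=H$ and with some $d\ge\delta$. Lemma 1 and (8) give
$$2F(H,\delta)\le2F(H,d)=HL-pA=4\pi(1-\bar n)\le4\pi .$$
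Hence $H\le\Lambda$.

**(b)** We use the classical solutions of Tammes' problem [FT]. For $q=3,4,5,6,12$, the largest possible value of $\delta$ is the tabulated $\delta_q$. For $q\ne5$ it is attained only by the listed configuration. Thus
$$H(E)\ge\Lambda(q,\delta)\ge\Lambda(q,\delta_q),$$
and equality requires $\delta=\delta_q$. The listed configurations are mirror sets, so they give equality by (a).

**(c)** The inequality $pA\le\Lambda L$ follows from (a) and (2). It remains to prove sharpness.

Geodesics joining pairs at distance $\delta$ do not cross, since a crossing would produce a closer pair. By hypothesis, $p=q-2$ of them form a forest on $E$ with two components. Add a smooth arc $\beta$ to make this forest a tree, and cut $S$ along the tree.

To each of the $2p$ sides coming from the forest, attach half of the lens in (10). Sew $N$ copies of the resulting disc in a row along $\beta$. This gives a covering disc omitting $E$, with
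$$A=N(4\pi+pA_*),\qquad L=NpL_*+2L(\beta).$$
By (10), $A/L\to\Lambda/p$ as $N\to\infty$. ∎

## 7. Proof of Theorem 3

Here $c$ and $C$ denote positive absolute constants.

By (9), $\delta/2\pi\le\sin(\delta/4)\le q^{-1/2}$. Therefore $H\ge2\pi/\delta\ge\sqrt q$.

For the upper bound, let $\Gamma$ be an optimal cycle of length $L$, and put $g(x)=\int_\Gamma\omega_x$. Let $n(x)$ be the number of preimages of $x$, with multiplicity, in the disc $P$ bounded by $\Gamma$ in §5. Off $\Gamma$, Stokes' theorem gives $g(x)=A(P)-4\pi n(x)$. So $g$ has mean zero, and its total variation satisfies $|Dg|(S)\le4\pi L$.

The cycle has at most $L/\delta$ edges, and their curvature is at most $2/\delta$ by (6). Hence (3) gives
$$HL\le\sum_{e\in E}g(e)+CL/\delta .$$

Write $g_U$ for the mean of $g$ over $U$. In a stereographic coordinate with $e=0$, we have
$$\omega_x-\omega_e=2\,d\arg z-2\,d\arg(z-x).$$
The mean of $d\arg(z-x)$ over a circle $|x|=R$ is $d\arg z$ outside the circle and zero inside. So the mean of $\omega_x-\omega_e$ over $x\in U_e$ is $2\psi\,d\arg z$, where $0\le\psi\le1$ and $\psi=0$ outside $U_e$.

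The variation of $\arg z$ along an edge is at most $2\pi$. Thus $|g(e)-g_{U_e}|$ is at most $4\pi$ times the number of edges meeting $U_e$. An edge of length $l\ge\delta$ meets at most $Cl/\delta$ of the discs $U_e$. Therefore
$$HL\le\sum_e g_{U_e}+CL/\delta. \tag{11}$$
By Cauchy–Schwarz, the sum is at most $C\|g\|_2\sqrt q/\delta$. The Sobolev inequality for functions of bounded variation and mean zero gives $\|g\|_2\le C|Dg|(S)\le CL$. This proves $H\le C\sqrt q/\delta$.

To attain the upper bound, take $E$ to be a very small square grid, contained in a disc of radius $C\delta\sqrt q\le\pi/2$. The complementary disc omits $E$ and has $A\ge2\pi$ and $L\le C\delta\sqrt q$. Then (2) gives $H\ge c\sqrt q/\delta$.

To attain the lower bound, we may assume that $q$ is large. By [GL], the sphere has a partition into $q$ cells of equal area, each containing a disc of radius $c/\sqrt q$ and contained in a disc of radius $C/\sqrt q$. Let $E$ consist of the centres of the inner discs, and let $R_e$ be the cell containing $e$. Then $\delta$ is comparable to $q^{-1/2}$, and $\sum_e g_{R_e}=0$.

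Let $B_e$ be a disc about $e$ of radius $C/\sqrt q$ containing $U_e\cup R_e$. The $L^1$ Poincaré inequality gives
$$|g_{U_e}-g_{R_e}|\le C\sqrt q\,|Dg|(B_e).$$
The discs $B_e$ have bounded overlap. Summing over $e$ and using (11), we obtain $H\le C\sqrt q$. ∎

## References

[A] L. V. Ahlfors, Zur Theorie der Überlagerungsflächen, *Acta Math.* 65 (1935), 157–194.

[C] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

[CLZ] Y.-L. Chen, T.-R. Lin and G.-Y. Zhang, Movement of branch points in Ahlfors' theory of covering surfaces, arXiv:2307.04315.

[dT] H. de Thélin, Une démonstration du théorème de recouvrement de surfaces d'Ahlfors, arXiv:math/0503136.

[Df] J. Dufresnoy, Sur les domaines couverts par les valeurs d'une fonction méromorphe ou algébroïde, *Ann. Sci. École Norm. Sup.* 58 (1941), 179–259.

[Dv] J. Duval, Sur la théorie d'Ahlfors des surfaces, *Enseign. Math.* 60 (2014), 417–420.

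[FT] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*, Springer, 1953.

[GL] G. Gigante and P. Leopardi, Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces, *Discrete Comput. Geom.* 57 (2017), 419–430.

[LCZ] T.-R. Lin, Y.-L. Chen and G.-Y. Zhang, A finite theorem for Ahlfors' covering surface theory, arXiv:2305.13526.

[LSZ] W. Li, Z. Sun and G.-Y. Zhang, Properties of Ahlfors constant in Ahlfors covering surface theory, *Front. Math. China* 16 (2021), 957–977.

[SZ] Z. Sun and G.-Y. Zhang, Branch values in Ahlfors' theory of covering surfaces, arXiv:1810.06857.

[Z1] G.-Y. Zhang, The best bound of the area–length ratio in Ahlfors covering surface theory (I), arXiv:0903.3460. See also *Invent. Math.* 191 (2013), 197–253.

[Z2] G.-Y. Zhang, The precise form of Ahlfors' second fundamental theorem, arXiv:2307.04623.

[ZS] G.-Y. Zhang and Z. Sun, The impossibility of the equality in Ahlfors' second fundamental theorem (in Chinese), *Sci. Sin. Math.* 49 (2019), 1445–1462.
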